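\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\title[Strong convergence and patches in constrained chemotaxis]{Strong convergence of the JKO scheme and size of the free boundary in density-constrained chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb R}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\div{\mathrm{div}\,}
\def\dist{\mathrm{dist}}
\def\supp{\mathrm{Supp}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Kim, Mellet and Wu solved the Keller--Segel system with the constraint $\rho\le1$ by means of a JKO scheme. We prove that the discrete densities converge strongly for all initial data, and we give rates of convergence, which are optimal in the presence of diffusion. Without diffusion, we show that the characteristic function of any measurable set evolves into the characteristic function of an open set. The boundary of this set has measure zero at all positive times if and only if the initial set is closed up to a null set. This answers a question of Kim, Mellet and Wu. We also bound the Minkowski dimension of the free boundary, and show by an example that the exponent in our estimate has to deteriorate with time.
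\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations and overview}
Cells which are attracted by a chemical of their own making, and whose density cannot exceed $1$, can be described by the system
\begin{equation}\label{eq:main}
\begin{cases}
\pa_t\rho-\mu\Delta\rho+\div(\rho\na\phi-\na p)=0,\quad \rho\le1,\quad p\ge0,\quad p(1-\rho)=0&\mbox{in }\Omega\times(0,\infty),\\
(-\mu\na\rho+\rho\na\phi-\na p)\cdot\nu=0&\mbox{on }\pa\Omega\times(0,\infty),\\
\rho(\cdot,0)=\rho_{in}&\mbox{in }\Omega.
\end{cases}
\end{equation}
Here $\mu\ge0$, $\nu$ is the outer normal, and the concentration $\phi$ of the chemical solves
\begin{equation}\label{eq:phi}
\phi-\Delta\phi=\rho\ \mbox{ in }\Omega,\qquad \alpha\phi+\beta\na\phi\cdot\nu=0\ \mbox{ on }\pa\Omega,
\end{equation}
with $\alpha,\beta\ge0$ and $\alpha+\beta>0$. Building on \cite{MRS}, Kim, Mellet and Wu \cite{KMW} proved that the JKO scheme \cite{JKO} converges in the Wasserstein distance to the unique weak solution of \eqref{eq:main}. Their proof is by compactness and gives no rate. When $\mu=0$, it gives only weak convergence of the density.

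When $\mu=0$ and $\rho_{in}$ is a characteristic function (a \emph{patch}), they also proved that $\rho(t)$ vanishes outside the closure of $\{\rho(t)=1\}$ \cite[Theorem 1.8]{KMW}. This leaves $\rho$ undetermined on the free boundary, and they ask whether the free boundary has measure zero. They note that the same issue arises in the study of Newtonian patches by Craig, Kim and Yao \cite{CKY}.

\medskip

In both problems the difficulty is that $\na\phi$ is only log-Lipschitz. The energy is therefore not known to be semiconvex, and the error estimates of \cite{AGS} do not apply. For such energies in $\R^d$, the best rate we know of is due to Craig \cite{Craig}. For a time step $\tau$ it is $(\sqrt\tau\,|\log\tau|)^{\frac12e^{-Ct}}$, so of order $1/4$ for short times.

As for the free boundary, the Hele-Shaw flow without drift reduces to an obstacle problem after integration in time \cite{EJ}, and is well understood (see \cite{CKM} for recent results). For smooth drifts and suitable data, patches are preserved \cite{AKY,Chu}, and one has bounds on the perimeter and on the Hausdorff measure of the free boundary \cite{KPW,TZ}; see \cite{KZ,Z} for its regularity. The drift $\na\phi$ is too rough for these results. Moreover, its streamlines enter $\Omega$ through the boundary when $\alpha>0$.

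\medskip

In this paper we prove the following.
\begin{enumerate}
\item The JKO scheme converges strongly. Its error in $H^{-1}$ is of the optimal order $\sqrt\tau$ when $\mu>0$. When $\mu=0$ and $\Omega$ is convex, its error in $W_2$ is at most $C\tau^{e^{-Ct}}$, so of order $1$ for short times.
\item When $\mu=0$, every patch remains a patch, and it becomes open instantly.
\item The free boundary has measure zero, under a condition on the initial patch which is necessary and sufficient.
\item If the boundary of the initial patch has Minkowski dimension less than $d$, so does the free boundary at every time.
\end{enumerate}

\subsection{Setting and notations}
Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded, connected, smooth open set with $|\Omega|>1$ (otherwise there is at most one admissible density). We write $\Omega_T=\Omega\times(0,T)$ and
$$K=\Big\{\rho\,;\ 0\le\rho\le1,\ \int_\Omega\rho=1\Big\},\qquad H^1_\rho=\{q\in H^1(\Omega)\,;\ q\ge0,\ q(1-\rho)=0\}.$$
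The set $K$ carries the Wasserstein distance $W_2$. For $\rho\in K$, the maximum principle gives
\begin{equation}\label{eq:max}
0\le\phi<1\ \mbox{ in }\Omega,\qquad \na\phi\cdot\nu\le0\ \mbox{ on }\pa\Omega.
\end{equation}

\begin{definition}
A weak solution of \eqref{eq:main} is a pair $(\rho,p)$ with $\rho\in C^{1/2}([0,\infty);K)$, $\rho(0)=\rho_{in}$, $\mu\rho$ and $p$ in $L^2_{loc}([0,\infty);H^1(\Omega))$, and $p(t)\in H^1_{\rho(t)}$ for a.e.\ $t$, such that the flux $F=\rho\na\phi-\na(\mu\rho+p)$ has the form $\rho v$ with $v\in L^2(\rho\,dx\,dt)$, and
\begin{equation}\label{eq:weak}
\Big[\int_\Omega\rho\zeta\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int_\Omega\rho\,\pa_t\zeta+F\cdot\na\zeta
\end{equation}
for all $0\le t_0<t_1$ and all Lipschitz functions $\zeta$.
\end{definition}

The $L^m$ norm is denoted by $\|\cdot\|_m$. If $f$ has mean zero, $u_f$ is the solution with mean zero of $-\Delta u_f=f$, $\na u_f\cdot\nu=0$, and $\|f\|_{-1}=\|\na u_f\|_2$. The closed $r$-neighborhood of a set $A\subset\R^d$ is $N_r(A)$. The constants $C,c$ may depend on $\Omega,\alpha,\beta,\mu$, but never on $\rho_{in}$ or on the time step. The exterior ball condition gives a constant $C_\Omega$ such that
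\begin{equation}\label{eq:ball}
\dist(z,\Omega^c)\le(y-z)\cdot\nu(y)+C_\Omega|y-z|^2\qquad\mbox{for }z\in\Omega,\ y\in\pa\Omega.
\end{equation}

We set $\ell(r)=\log(e+1/r)$ and $\omega(r)=r\ell(r)$. The function $\omega$ is increasing and concave. We have $\omega(r)\le\lambda r+e^{-\lambda}$ for all $\lambda\ge1$, and the right hand side is at most $2\omega(r)$ when $\lambda=\ell(r)$. If $z(t)$ takes values in $(0,M]$, differentiating $\log((eM+1)/z)$ shows that
\begin{equation}\label{eq:osgood}
z'\le C\omega(z)\quad\Longrightarrow\quad z(t)\le(eM+1)\,z(0)^{e^{-Ct}}.
\end{equation}

\subsection{The JKO scheme}
Let $J(\rho)=\mu\int\rho\log\rho+I(\rho)$, where $I(\rho)=-\frac12\int\rho\phi$. Given $\tau\in(0,1]$, we set $\rho^0=\rho_{in}$ and choose
$$\rho^n\in\operatorname*{argmin}_{\rho\in K}\Big\{\frac1{2\tau}W_2^2(\rho,\rho^{n-1})+J(\rho)\Big\},\qquad\rho^\tau(t)=\rho^n\ \mbox{ for }t\in[(n-1)\tau,n\tau).$$
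Let $\phi^n$ be the potential of $\rho^n$, and $T^n$ the optimal map from $\rho^n$ to $\rho^{n-1}$. We use two results of \cite{KMW}, numbered as in the first arXiv version.

First, by Theorem 1.2 and Proposition 1.3 there, \eqref{eq:main} has a unique weak solution. It satisfies $\int_0^\infty\|F\|_2^2\,dt\le C$, and $W_2(\rho^\tau(t),\rho(t))\to0$ locally uniformly in $t$.

Second, by Proposition 2.6 there and its proof, there is a Lipschitz Kantorovich potential $\psi^n$, with $T^n=\mathrm{id}-\na\psi^n$, such that
\begin{gather}
p^n:=(\phi^n-\psi^n/\tau)_+\in H^1_{\rho^n},\qquad\psi^n/\tau=\phi^n-p^n-\mu\log\rho^n\ \mbox{ a.e. in }\{\rho^n>0\},\label{eq:EL}\\
F^n:=\rho^n\,\frac{\mathrm{id}-T^n}\tau=\rho^n\na\phi^n-\na(\mu\rho^n+p^n).\nonumber
\end{gather}
Like any Kantorovich potential, $\psi^n$ satisfies, for $\rho^n$-a.e.\ $x$,
\begin{equation}\label{eq:kant}
\tfrac12|x-T^nx|^2-\psi^n(x)\le\tfrac12|y-T^nx|^2-\psi^n(y)\qquad\forall y\in\overline\Omega.
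\end{equation}

\subsection{Main results}
Our first theorem strengthens \cite[Theorem 1.2]{KMW}.

\begin{theorem}[Convergence of the scheme]\label{thm:conv}
Let $\rho_{in}\in K$ and $T>0$.
\begin{itemize}
\item[(i)] If $\mu>0$, then
$$\sup_{t\le T}\|\rho^\tau(t)-\rho(t)\|_{-1}+\|\rho^\tau-\rho\|_{L^2(\Omega_T)}\le C_T\sqrt\tau .$$
No bound $o(\sqrt\tau)$ holds uniformly in $\rho_{in}\in K$.
\item[(ii)] If $\mu=0$, then $\|\rho^\tau(t)-\rho(t)\|_{-1}\le C\tau^{\frac12e^{-Ct}}$ for all $t\ge0$. Moreover $\rho\in C([0,T];L^1(\Omega))$ and
\begin{equation}\label{eq:strong}
\lim_{\tau\to0}\ \sup_{t\le T}\|\rho^\tau(t)-\rho(t)\|_1=0.
\end{equation}
\item[(iii)] If $\Omega$ is convex and $\mu\ge0$, then $W_2(\rho^\tau(t),\rho(t))\le C(\tau+\sqrt{\mu\tau})^{e^{-Ct}}$ for all $t\ge0$, with $C$ independent of $\mu$.
\end{itemize}
\end{theorem}

The error estimates combine the method of \cite{NSV,AGS} with Yudovich's argument \cite{Yu2}. The $H^{-1}$ norm was used for related continuous problems in \cite{DDP,HLP}.

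\medskip

Our other results concern the case $\mu=0$. We denote by $\Omega_s(t)$ the largest open set in which $\rho(t)=1$ a.e., and by $X_0^t$ the flow of $\na\phi$.

\begin{theorem}[Patches]\label{thm:patch}
Let $\mu=0$ and $\rho_{in}\in K$.
\begin{itemize}
\item[(i)] For every $t>0$ we have $\rho(t)=X_0^t\#\rho_{in}$ a.e.\ in $\{\rho(t)<1\}$. For all but countably many $t$, the sets $\{\rho(t)=1\}$ and $\Omega_s(t)$ differ by a null set.
\item[(ii)] If $\rho_{in}=\chi_{E_{in}}$ for a measurable set $E_{in}$, then $\rho(t)=\chi_{\Omega_s(t)}$ a.e., for every $t>0$.
\end{itemize}
\end{theorem}

It is asked in \cite[Appendix B]{KMW} whether the saturated set can have positive measure and empty interior. By Theorem \ref{thm:patch}, this happens at most at countably many times, and at no positive time for a patch.

\begin{theorem}[Size of the free boundary]\label{thm:fb}
Let $\mu=0$ and $\rho_{in}=\chi_{E_{in}}\in K$.
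\begin{itemize}
\item[(i)] We have $|\pa\Omega_s(t)|=0$ for all $t>0$ if and only if $E_{in}$ differs from a closed set by a null set. This is the case in particular when $|\pa E_{in}|=0$.
\item[(ii)] There is $\kappa_*=\kappa_*(\Omega,\alpha,\beta)\in(0,1]$, equal to $1$ for Neumann and Dirichlet conditions ($\alpha\beta=0$), with the following property. If $0<\kappa<\kappa_*$, $M\ge1$ and
\begin{equation}\label{eq:hyp}
|N_r(\pa E_{in})|\le Mr^\kappa\qquad\forall r\le1,
\end{equation}
then for all $t>0$
\begin{equation}\label{eq:mink}
|N_r(\pa\Omega_s(t))|\le C_{\kappa,t}\,M\,r^{\kappa e^{-C_\kappa t}}\qquad\forall r\le1.
\end{equation}
In particular, $\pa\Omega_s(t)$ has upper Minkowski dimension at most $d-\kappa e^{-C_\kappa t}$.
\end{itemize}
\end{theorem}

For a smooth initial patch and $\alpha\beta=0$, the dimension thus tends to $d-1$ as $t\to0$. By analogy with smooth drifts, one would like to have \eqref{eq:mink} with no loss in the exponent. This is false.

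\begin{proposition}\label{prop:ex}
Let $\Omega$ be a ball of volume $2$ and $\alpha=\mu=0$. There is $M=M(d)$ such that, for any $\kappa\in(0,1]$ and $t\in(0,1]$, one can find arbitrarily small $r>0$, and for each of them a patch satisfying \eqref{eq:hyp}, for which
$$|N_r(\pa\Omega_s(t))|\ge r^{\kappa-\kappa^2t/(50d)}.$$
\end{proposition}

The patch in Proposition \ref{prop:ex} depends on $r$, and we do not know whether the dimension can exceed $d-1$ for a fixed smooth patch. We also leave open whether $\kappa_*=1$ when $\alpha\beta>0$, and whether the factor $e^{-Ct}$ is needed in Theorem \ref{thm:conv}.

\begin{remark}
Proposition 2.1(ii) of \cite{KMW} asserts that, when $\mu=0$, $\rho^n$ is a characteristic function whatever $\rho^{n-1}$ is. This would contradict \eqref{eq:strong}, but it does not hold in that generality. If $\Omega$ is convex, $\alpha=0$ and $\rho^0$ is constant, then $I(\rho)-I(\rho^0)\ge-\frac12W_2^2(\rho,\rho^0)$ (see Section \ref{sec:convex}), so that $\rho^1=\rho^0$ for $\tau<1$. We do not use that assertion.
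\end{remark}

The rates in Theorem \ref{thm:conv} are proved in Section \ref{sec:rates}. The strong convergence \eqref{eq:strong} relies on Theorem \ref{thm:patch} and is proved after it, in Section \ref{sec:strong}.

\section{Error estimates for the discrete time scheme}\label{sec:rates}
\subsection{The potential}\label{sec:pot}
Let $|f|\le1$, and let $u$ be either $u_f$ or the solution of \eqref{eq:phi} with right hand side $f$. The Calder\'on--Zygmund estimates give $\|u\|_{W^{2,m}}\le Cm\|f\|_m$ for $2\le m<\infty$ (see \cite{Yu1}).

We extend $\na u$ to a vector field $b$ on $\R^d$ with bounded divergence as follows. For $y\in\pa\Omega$ and small $s>0$, let $\pi_j(y+s\nu(y))=y-js\nu(y)$. Outside $\Omega$, we let $b$ be a fixed cutoff function times
$$3\,\mathrm{adj}(D\pi_1)\,\na u\circ\pi_1-2\,\mathrm{adj}(D\pi_2)\,\na u\circ\pi_2 .$$
The traces on $\pa\Omega$ agree, so $\|b\|_{W^{1,m}(\R^d)}\le Cm\|f\|_m$. The divergence is bounded by Piola's identity $\div(\mathrm{adj}(D\pi)\na u\circ\pi)=\det(D\pi)\,\Delta u\circ\pi$.

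Let $g=C(\mathcal M|Db|^{2d})^{1/2d}$, where $\mathcal M$ is the maximal function. Then $\|g\|_m\le Cm\|f\|_m$ for $m\ge4d$. Morrey's inequality, with the exponents $2d$ and $2d\,\ell(|y-x|)$, gives
\begin{equation}\label{eq:b}
|b|+|\div b|\le C_1,\qquad|b(y)-b(x)|\le\min\{g(x)|y-x|,\ C_1\omega(|y-x|)\}.
\end{equation}
Any $x,y\in\overline\Omega$ are joined in $\overline\Omega$ by a path of length at most $C|y-x|$. Hence
\begin{equation}\label{eq:taylor}
|u(y)-u(x)-\na u(x)\cdot(y-x)|\le C\min\{g(x)|y-x|^2,\ \omega(|y-x|^2)\}.
\end{equation}
Finally, Chebyshev's inequality with $m=4d\lambda$ and the bound $\|f\|_m^m\le\|f\|_2^2$ give
\begin{equation}\label{eq:tail}
\int_{\{g>C\lambda\}}g^d\le Ce^{-d\lambda}\|f\|_2^2\qquad\forall\lambda\ge1.
\end{equation}

\subsection{Estimates in $H^{-1}$}
Let $a_n=W_2(\rho^n,\rho^{n-1})$ and $J^n=J(\rho^n)$. The entropy is bounded on $K$. Since the potentials are uniformly Lipschitz, $I$ is Lipschitz for $W_2$. Thus $a_n^2\le2\tau(J^{n-1}-J^n)\le C\tau(a_n+\mu)$, and
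\begin{equation}\label{eq:an}
a_n^2\le2\tau(J^{n-1}-J^n)\le C(\tau^2+\mu\tau),\qquad\sum_{n\ge1}a_n^2\le C(1+\mu)\tau,
\end{equation}
with $C$ independent of $\mu$. The next lemma measures the consistency of the scheme. It rests on a pointwise bound for the displacement.

\begin{lemma}\label{lem:cons}
If $|f|\le1$ has mean zero and $\lambda\ge1$, then
$$\Big|\int_\Omega(\rho^n-\rho^{n-1})u_f-\tau\int_\Omega F^n\cdot\na u_f\Big|\le C\lambda a_n^2+C\tau e^{-\lambda}\|f\|_2^2 .$$
Furthermore, $\|\rho^n-\rho^{n-1}\|_{-1}^2\le C\tau$.
\end{lemma}

\begin{proof}
We write $\psi=\psi^n$ and $T=T^n$. Taking $y=Tx$ in \eqref{eq:kant}, we get
\begin{equation}\label{eq:desc}
\tfrac12|x-Tx|^2\le\psi(x)-\psi(Tx)\qquad\mbox{for $\rho^n$-a.e. }x.
\end{equation}
We claim that $\psi\ge0$. On $A=\{\psi<0\}$ we have $p^n>0$, and so $\rho^n=1$. With $\psi_-=\max(-\psi,0)$, it follows that
$$\int_A\psi_-\circ T\le\int_\Omega\psi_-\,\rho^{n-1}\le\int_A\psi_- .$$
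By \eqref{eq:desc}, this forces $\na\psi=\mathrm{id}-T=0$ a.e.\ in $A$. So $\psi_-$ is constant, and it vanishes because $|A|\le1<|\Omega|$.

Now \eqref{eq:desc} and \eqref{eq:EL} give $\rho^n|x-Tx|^2\le2\tau\rho^n(1-\mu\log\rho^n)\le C\tau$. By \eqref{eq:taylor}, the quantity to be estimated is at most
$$C\int_\Omega g\,|x-Tx|^2\rho^n\le C\lambda a_n^2+C\tau\int_{\{g>C\lambda\}}g,$$
and we apply \eqref{eq:tail}. For $f=\rho^n-\rho^{n-1}$ and $\lambda=1$ we obtain $\|f\|_{-1}^2\le a_n\|f\|_{-1}+C\tau$, which gives the last statement.
\end{proof}

\begin{lemma}\label{lem:mono}
For $i=1,2$, let $\rho_i\in K$ with $\mu\rho_i\in H^1(\Omega)$, let $p_i\in H^1_{\rho_i}$, and set $F_i=\rho_i\na\phi_i-\na(\mu\rho_i+p_i)$. Then $f=\rho_1-\rho_2$ satisfies
$$\int_\Omega(F_1-F_2)\cdot\na u_f\le C\lambda\|f\|_{-1}^2+(Ce^{-\lambda}-\mu)\|f\|_2^2\qquad\forall\lambda\ge1.$$
\end{lemma}

\begin{proof}
With $u=u_f$, the left hand side equals
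$$\int\rho_1\na(\phi_1-\phi_2)\cdot\na u+\int f\,\na\phi_2\cdot\na u-\mu\|f\|_2^2-\int(p_1-p_2)f .$$
We have $(p_1-p_2)f\ge0$, and $\|\na(\phi_1-\phi_2)\|_2\le\|f\|_{-1}$ by \eqref{eq:phi}. Since $f=-\Delta u$, the second integral equals
$$\int_\Omega D^2\phi_2\na u\cdot\na u-\frac12\int_\Omega\Delta\phi_2|\na u|^2+\frac12\int_{\pa\Omega}|\na u|^2\,\na\phi_2\cdot\nu .$$
The boundary term is nonpositive by \eqref{eq:max}. If $g$ is associated with $\phi_2$, the other two terms are at most
$$C\lambda\|\na u\|_2^2+\|g\chi_{\{g>C\lambda\}}\|_d\,\|\na u\|_{2d/(d-1)}^2 .$$
We conclude with \eqref{eq:tail} and Sobolev's inequality.
\end{proof}

By Lemma \ref{lem:mono} and \eqref{eq:osgood}, any two weak solutions satisfy
\begin{equation}\label{eq:stab}
\|\rho_1(t)-\rho_2(t)\|_{-1}\le C\|\rho_1(0)-\rho_2(0)\|_{-1}^{\,e^{-Ct}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conv} (i) and of the rate in (ii)]
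Let $\hat\rho$ be piecewise affine in time with $\hat\rho(n\tau)=\rho^n$, and let $y=\|\hat\rho-\rho\|_{-1}^2$. By Lemma \ref{lem:cons}, $\|\hat\rho-\rho^\tau\|^2_{-1}\le C\tau$. For a.e.\ $t\in((n-1)\tau,n\tau)$ we have, with $f=\rho^n-\rho(t)$,
$$\tfrac12y'=(\pa_t\hat\rho-\pa_t\rho,f)_{-1}-(n\tau-t)(\pa_t\hat\rho-\pa_t\rho,\pa_t\hat\rho)_{-1}.$$
The last term, including its sign, is at most $\tau\|\pa_t\rho\|_{-1}^2\le\tau\|F\|_2^2$. Lemmas \ref{lem:cons} and \ref{lem:mono} thus give, for all $\lambda\ge1$,
$$\tfrac12y'+(\mu-Ce^{-\lambda})\|\rho^\tau-\rho\|_2^2\le C\lambda\Big(y+\tau+\frac{a_n^2}\tau\Big)+\tau\|F\|_2^2 .$$
If $\mu>0$, we fix $\lambda$ with $Ce^{-\lambda}\le\mu/2$, and use \eqref{eq:an} and Gronwall's lemma. If $\mu=0$, then $a_n\le C\tau$. The choice $\lambda=\ell(z)$ shows that $z=y+\tau+2\tau\int_t^\infty\|F\|_2^2$ satisfies $z'\le C\omega(z)$, and we use \eqref{eq:osgood}.

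It remains to see that the rate in (i) is optimal. We may assume that $0\in\Omega$. Let $\zeta=\xi(x)\sin(x_1/\sqrt\tau)$, where $\xi$ is a radial cutoff function supported in $\Omega$, and let $\rho_{in}=|\Omega|^{-1}+c\zeta\in K$. We have $\|\na p\|_2\le\|\na\phi\|_2$ by \eqref{eq:orth} below, which holds for all $\mu\ge0$. So $m(t)=\int\rho(t)\zeta$ satisfies $m'=-\mu m/\tau+O(\tau^{-1/2})$ and $m(0)\ge c$. For small $\tau$ we get $m(0)-m(\tau/2)\ge c$, and so $\|\rho(0)-\rho(\tau/2)\|_{-1}\ge c\sqrt\tau$. On the other hand $\rho^\tau(0)=\rho^\tau(\tau/2)$.
\end{proof}

\subsection{Convex domains: Proof of Theorem \ref{thm:conv} (iii)}\label{sec:convex}
The constants in this subsection do not depend on $\mu$. We may assume that $\eps=\tau^2+\mu\tau$ is small.

Let $\rho,\sigma\in K$. Since $\Omega$ is convex, $\|\sigma-\rho\|_{-1}\le W_2(\rho,\sigma)$ (see \cite{MRS} or \cite[Lemma 3.5]{KMW}). If $\phi$ is the potential of $\rho$, the quantity $I(\sigma)-I(\rho)+\int\phi(\sigma-\rho)$ lies between $-\frac12\|\sigma-\rho\|_{-1}^2$ and $0$. By \eqref{eq:taylor} and Jensen's inequality, every plan $\pi$ between $\rho$ and $\sigma$ therefore satisfies
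\begin{equation}\label{eq:I}
\Big|I(\sigma)-I(\rho)+\int\na\phi(x)\cdot(y-x)\,d\pi\Big|\le C\omega\Big(\int|y-x|^2d\pi\Big).
\end{equation}

Let $S_0,S_1$ be the optimal maps from $\rho^{n-1}$ to $\rho^n$ and to $\sigma$. Set
$$\sigma_\theta=((1-\theta)S_0+\theta S_1)\#\rho^{n-1},\qquad Q=\int|S_0-S_1|^2\rho^{n-1}\ge W_2^2(\sigma,\rho^n).$$
By \cite[Lemma 9.2.1 and Proposition 9.3.9]{AGS}, $\sigma_\theta\in K$, the entropy of $\sigma_\theta$ is convex in $\theta$, and
$$W_2^2(\sigma_\theta,\rho^{n-1})\le(1-\theta)a_n^2+\theta W_2^2(\sigma,\rho^{n-1})-\theta(1-\theta)Q.$$
Applying \eqref{eq:I} to $(\rho^n,\sigma_\theta)$ and to $(\rho^n,\sigma)$, we find $J(\sigma_\theta)\le J^n+\theta(J(\sigma)-J^n+C\omega(Q))+o(\theta)$. We use $\sigma_\theta$ as a competitor for $\rho^n$, let $\theta\to0$, and bound $\omega(Q)$ by $\lambda Q+e^{-\lambda}$. For $1\le\lambda\le c/\tau$ we can then replace $Q$ by $W_2^2(\sigma,\rho^n)$, which gives
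\begin{equation}\label{eq:devi}
\frac{W_2^2(\sigma,\rho^n)-W_2^2(\sigma,\rho^{n-1})+a_n^2}{2\tau}\le J(\sigma)-J^n+C\big(\lambda W_2^2(\sigma,\rho^n)+e^{-\lambda}\big).
\end{equation}
Summing in $n$ and letting $\tau\to0$, we get by lower semicontinuity of $J$, for a.e.\ $t$ and all $\lambda\ge1$,
\begin{equation}\label{eq:evi}
\frac12\frac d{dt}W_2^2(\sigma,\rho(t))\le J(\sigma)-J(\rho(t))+C\big(\lambda W_2^2(\sigma,\rho(t))+e^{-\lambda}\big).
\end{equation}
Next we write \eqref{eq:devi} at step $n-1$ with $\sigma=\rho^n$. Since $W_2^2(\rho^n,\rho^{n-2})\le2a_{n-1}^2+2a_n^2$, we get
\begin{equation}\label{eq:slope}
J^{n-1}-J^n\le\frac{a_{n-1}^2+a_n^2}{2\tau}+C(\lambda\eps+e^{-\lambda}).
\end{equation}
This also holds for $n=1$ if we set $a_0^2=2\tau(J^0-J^1)\le C\eps$.

For $t=(n-1+\theta)\tau$ with $\theta\in[0,1]$, we define
$$z(t)=(1-\theta)W_2^2(\rho(t),\rho^{n-1})+\theta W_2^2(\rho(t),\rho^n)+\tfrac12(1-\theta)^2a_{n-1}^2+\tfrac12\theta^2a_n^2+\eps .$$
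This function is locally absolutely continuous, also across the times $n\tau$. We have $z(0)\le C\eps$, and by \eqref{eq:an} both squared distances are at most $Cz$. We use \eqref{eq:evi} with $\sigma=\rho^{n-1}$ and $\sigma=\rho^n$, and \eqref{eq:devi} with $\sigma=\rho(t)$. This gives
$$z'\le2(1-\theta)\Big(J^{n-1}-J^n-\frac{a_{n-1}^2+a_n^2}{2\tau}\Big)+C(\lambda z+e^{-\lambda})\le C(\lambda z+e^{-\lambda}),$$
by \eqref{eq:slope}. We can take $\lambda=\ell(z)$, since $\ell(z)\le\ell(\tau^2)\le c/\tau$. The result follows from \eqref{eq:osgood}.\qed

\section{Characteristic functions: Proof of Theorem \ref{thm:patch}}\label{sec:patch}
From now on $\mu=0$. We extend $\rho$, $p$ and $\na p$ by zero outside $\Omega$.

\subsection{The flow}
Let $b(\cdot,t)$ and $g(\cdot,t)$ be associated with $\phi(t)$ as in Section \ref{sec:pot}. The field $b$ is continuous, and by \eqref{eq:b} it has a unique flow of homeomorphisms $X_t^{t'}$, from time $t$ to time $t'$. The bound on $\div b$ and \eqref{eq:max} give
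\begin{equation}\label{eq:jac}
|X_t^{t'}(A)|\le e^{C_1|t'-t|}|A|\ \mbox{ for all }t,t',\qquad X_t^{t'}(\Omega)\subset\Omega\ \mbox{ for }t\le t'.
\end{equation}
If $\alpha=0$, the flow preserves $\pa\Omega$. By \eqref{eq:b}, there is $h_0\in(0,1)$ such that
\begin{equation}\label{eq:two}
X_t^{t'}(B_r(x))\subset B_{2r}(X_t^{t'}x)\qquad\mbox{whenever }|t'-t|\,\ell(r)\le h_0.
\end{equation}

Once a final time $t_1$ is fixed, we write $\gamma_x(t)=X_{t_1}^t(x)$. In the spirit of \cite{CDL}, we call a streamline $\gamma$ \emph{regular} if $L=\exp\int_0^{t_1}g(\gamma(t),t)\,dt$ is finite. By \eqref{eq:jac}, $\gamma_x$ is regular for a.e.\ $x$. For a regular streamline, \eqref{eq:b} gives
\begin{equation}\label{eq:reg}
X_t^{t'}(B_r(\gamma(t)))\subset B_{Lr}(\gamma(t'))\qquad\mbox{for all }r>0\mbox{ and }t,t'\in[0,t_1].
\end{equation}

\subsection{The pressure}
The next two lemmas are variants, valid up to the boundary, of Lemmas 5.1 and 7.1 in \cite{KMW}.

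\begin{lemma}\label{lem:p}
For a.e.\ $t$ we have $0\le p\le\phi$ in $\Omega$, and
\begin{equation}\label{eq:sub}
\int_\Omega\na p\cdot\na\xi\le\int_{\{p>0\}}(1-\phi)\,\xi\qquad\mbox{for all }\xi\in H^1(\Omega),\ \xi\ge0.
\end{equation}
Moreover, let $B_r$ be any ball of $\R^d$ with $r\le1$, and set $\theta=|\{p>0\}\cap B_r|/|B_r|$ and $P=r^{-2}\sup_{B_r}p$. Then
\begin{equation}\label{eq:loc}
\sup_{B_{r/2}}p\le C\fint_{B_r}p+Cr^2\theta^{1/d},\qquad\fint_{B_{r/2}}|\na p|\le Cr\theta\,(P+P^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
We start as in \cite{MRS}. Let $t>0$ be a Lebesgue point of $F$ with $p(t)\in H^1_{\rho(t)}$, and let $\zeta\in H^1_{\rho(t)}$. The function $t'\mapsto\int\rho(t')\zeta$ is maximal at $t$, so its derivative $\int F(t)\cdot\na\zeta$ vanishes. Since $\na\zeta=0$ a.e.\ in $\{\rho<1\}$, this means that
\begin{equation}\label{eq:orth}
\int_\Omega(\na\phi-\na p)\cdot\na\zeta=0\qquad\forall\zeta\in H^1_{\rho(t)}.
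\end{equation}
The choice $\zeta=(p-\phi)_+$ shows that this function is constant, hence zero. Next we take $\zeta=\xi\min(p/\delta,1)$ with $\xi\ge0$ Lipschitz. By \eqref{eq:max},
$$\int_\Omega\min(p/\delta,1)\,\na p\cdot\na\xi\le\int_\Omega\na\phi\cdot\na\zeta\le\int_\Omega(1-\phi)\zeta,$$
and \eqref{eq:sub} follows as $\delta\to0$.

The first bound in \eqref{eq:loc} is the local maximum principle for $-\Delta p\le\chi_{\{p>0\}}\in L^d$ \cite[Theorem 8.17]{GT}, with the usual interpolation down to $L^1$. Its proof applies up to $\pa\Omega$, because \eqref{eq:sub} puts no boundary condition on $\xi$. Similarly, Caccioppoli's inequality gives $\fint_{B_{r/2}}|\na p|^2\le Cr^2\theta(P^2+P)$. The second bound follows by the Cauchy--Schwarz inequality, since $\na p=0$ a.e.\ in $\{p=0\}$.
\end{proof}

Let $\eta_r$ be a standard mollifier supported in $B_{r/2}$, and $\rho_r=\eta_r*\rho$. This function is Lipschitz in $(x,t)$. By the commutator lemma of DiPerna and Lions \cite{DL},
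\begin{equation}\label{eq:moll}
\pa_t\rho_r+b\cdot\na\rho_r+\rho_r\,\div b=\div(\eta_r*\na p)+c_r,\qquad c_r\to0\ \mbox{ in }L^1(\R^d\times(0,T)).
\end{equation}

\begin{lemma}\label{lem:incr}
For all $0\le t_0<t_1$, we have $X_{t_0}^{t_1}(\{\rho(t_0)=1\})\subset\{\rho(t_1)=1\}$ up to a null set.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, $\div(\eta_r*\na p)\ge-\eta_r*((1-\phi)\chi_{\{p>0\}})$. In addition,
$$\rho\,\div b+(1-\phi)\chi_{\{p>0\}}=\rho(\phi-\rho)\chi_{\{p=0\}}\le1-\rho.$$
Hence $(\pa_t+b\cdot\na)(1-\rho_r)\le1-\rho_r$, up to an error which tends to $0$ in $L^1$. We integrate along the streamlines and let $r\to0$, using \eqref{eq:jac}. This gives $1-\rho(X_{t_0}^{t_1}x,t_1)\le e^{t_1-t_0}(1-\rho(x,t_0))$ for a.e.\ $x$.
\end{proof}

\subsection{A mean value inequality}
Given $t_0<t_1$, we set $h=t_1-t_0$ and
$$w(x,r)=\int_{t_0}^{t_1}\fint_{B_r(\gamma_x(t))}p(y,t)\,dy\,dt .$$
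This quantity replaces the Baiocchi transform of \cite{EJ}. Averages of the pressure along smooth streamlines are also used in \cite{TZ}. The time integral of $p$ along the flow solves no obstacle problem, but we will see that it obeys the same growth estimates.

Let $G_r\ge0$ be the radial function, vanishing for $|y|\ge r$, such that
$$\na G_r(y)=-\frac y{d|B_1|}\big(|y|^{-d}-r^{-d}\big)_+ .$$
Then $G_r(y)=r^{2-d}G_1(y/r)$, $G_1\in W^{1,1}(\R^d)$, and $\Delta G_r=|B_r|^{-1}\chi_{B_r}-\delta_0$.

\begin{lemma}\label{lem:mean}
Let $x\notin\Omega_s(t_1)$, $\gamma=\gamma_x$ and $G(y,t)=G_r(y-\gamma(t))$. Assume that either $\beta=0$, or $\dist(\gamma(t),\Omega^c)>C_\Omega r^2$ for all $t\in[t_0,t_1]$. Then
\begin{equation}\label{eq:mean}
w(x,r)\le\Big[\int\rho\,G\,dy\Big]_{t_0}^{t_1}-\int_{t_0}^{t_1}\!\!\int\rho\,(b-\gamma')\cdot\na G\,dy\,dt .
\end{equation}
In particular, $w(x,r)\le Cr^2$ if $h\ell(r)\le1$.
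\end{lemma}

\begin{proof}
Both sides of \eqref{eq:mean} are continuous in $x$, and the assumption on $\gamma$ is an open condition. Every neighborhood of $x$ meets $\{\rho(t_1)<1\}$ in a set of positive measure, so it suffices to treat almost every $x$ in the latter set. By Lemma \ref{lem:incr} and Fubini's theorem, we can then assume that, for a.e.\ $t\in(t_0,t_1)$, $\gamma(t)$ is a Lebesgue point of $p(t)$ with value $0$.

For $\eps<r$, we take $\zeta=(G_r-G_\eps)(y-\gamma(t))$ in \eqref{eq:weak}. This function is $C^{1,1}$ in $y$ and radially nonincreasing. We have $p\,\na\zeta\cdot\nu\le0$ on $\pa\Omega$. Indeed, if $\beta=0$, then $p\le\phi$ vanishes on $\pa\Omega$. Otherwise, \eqref{eq:ball} gives $(y-\gamma(t))\cdot\nu(y)\ge0$ on $\pa\Omega\cap B_r(\gamma(t))$. Therefore
$$-\int_\Omega\na p\cdot\na\zeta\ge\int_\Omega p\,\Delta\zeta=\fint_{B_r(\gamma(t))}p-\fint_{B_\eps(\gamma(t))}p .$$
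Since $p\le1$, we obtain \eqref{eq:mean} as $\eps\to0$. The last statement follows from \eqref{eq:b}, because $\|G_r\|_1\le Cr^2$ and $\|\na G_r\|_1\le Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patch}]
\emph{Step 1: the unsaturated set.} Fix $t_1>0$. By \eqref{eq:jac}, there is a sequence $r_j\to0$ such that $\int_0^{t_1}|c_{r_j}(\gamma_x(t),t)|\,dt\to0$ for a.e.\ $x$.

For a.e.\ $x\in\{\rho(t_1)<1\}$, the streamline $\gamma=\gamma_x$ is regular and the set $\{\rho(t_1)=1\}$ has density $0$ at $x$. Lemma \ref{lem:incr} and \eqref{eq:reg} then give, for a.e.\ $t<t_1$,
$$|\{p(t)>0\}\cap B_r(\gamma(t))|\le e^{C_1t_1}|\{\rho(t_1)=1\}\cap B_{Lr}(x)|=:\eps(r)|B_r|,$$
and $\eps(r)\to0$ as $r\to0$. Let $P(r)\le r^{-2}$ be the essential supremum over $t<t_1$ of $r^{-2}\sup_{B_r(\gamma(t))}p(t)$. By \eqref{eq:loc},
$$P(r/2)\le C\eps(r)P(r)+C\eps(r)^{1/d},$$
so $P(r)\to0$. The second bound in \eqref{eq:loc} now shows that $\div(\eta_r*\na p)(\gamma(t),t)\to0$ uniformly in $t$. We integrate \eqref{eq:moll} along $\gamma$ with $r=r_j$ and pass to the limit. For a.e.\ $x\in\{\rho(t_1)<1\}$, we find
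\begin{equation}\label{eq:free}
\rho(x,t_1)=\rho_{in}(\gamma_x(0))\exp\Big(-\int_0^{t_1}\div b(\gamma_x(t),t)\,dt\Big).
\end{equation}
The right hand side is the density of $X_0^{t_1}\#\rho_{in}$.

\smallskip
\emph{Step 2: the saturated set.} Let $t_0<t_1$, and let $\gamma$ be a regular streamline such that $\{\rho(t_0)=1\}$ has density $1$ at $\gamma(t_0)\in\Omega$. We claim that $\gamma(t_1)\in\Omega_s(t_1)$.

The curve $\gamma([t_0,t_1])$ is a compact subset of $\Omega$. So if the claim fails, \eqref{eq:mean} holds for all small $r$. By Lemma \ref{lem:incr} and \eqref{eq:reg}, $\fint_{B_r(\gamma(t))}(1-\rho)\to0$ uniformly on $[t_0,t_1]$. We also have $|b-\gamma'|\le g(\gamma(t),t)|y-\gamma(t)|$, and the functions $G_1$ and $|y||\na G_1|$ are integrable. We can thus replace $\rho$ by $1$ in \eqref{eq:mean}, with an error $o(r^2)$. The bracket then vanishes, and an integration by parts gives
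$$0\le\int_{t_0}^{t_1}\!\!\int(\phi-\rho)\,G+o(r^2)=-r^2\|G_1\|_1\int_{t_0}^{t_1}\big(1-\phi(\gamma(t),t)\big)\,dt+o(r^2).$$
This contradicts \eqref{eq:max} and proves the claim.

\smallskip
\emph{Step 3: conclusion.} Let $m(t)=|\{\rho(t)=1\}|$. Step 2 and \eqref{eq:jac} give
$$m(t_1)\ge|\Omega_s(t_1)|\ge e^{-C_1(t_1-t_0)}m(t_0).$$
So $e^{C_1t}m(t)$ is nondecreasing, and $|\Omega_s(t)|=m(t)$ at every $t>0$ where $m$ is continuous. This proves (i).

Suppose now that $\rho_{in}$ is a characteristic function. For a.e.\ $x\in\{\rho(t_1)<1\}$, Lemma \ref{lem:incr} gives $\rho_{in}(\gamma_x(0))=0$, and then $\rho(x,t_1)=0$ by \eqref{eq:free}. Thus $m\equiv1$, and (ii) follows.
\end{proof}

\section{Strong convergence of the density}\label{sec:strong}
We now prove \eqref{eq:strong}. Since $\rho^\tau$ and $\rho$ have the same mass, a lower bound for $\rho^\tau$ is enough. On $\{\rho=1\}$ it follows from the weak convergence. Elsewhere it will follow from \eqref{eq:free} and its discrete counterpart below. Let $b^n,g^n$ be associated with $\phi^n$, and let $Y^n=\mathrm{id}-\tau b^n$.

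\begin{lemma}\label{lem:disc}
For small $\tau$, there is a set $U_n$ with $|\R^d\setminus U_n|\le C\tau^2\ell(\tau)$ on which $Y^n$ is bi-Lipschitz and
\begin{equation}\label{eq:det}
(\det DY^n)^{-1}=1+\tau\,\div b^n+O\big((\tau g^n)^2\big),
\end{equation}
and such that
$$\rho^n\ge\rho^{n-1}\circ Y^n+\tau\rho^n(\rho^n-\phi^n)-C(\tau g^n)^2\qquad\mbox{a.e. in }U_n\cap\{\rho^n<1\}.$$
\end{lemma}

\begin{proof}
Let $U_n=\{\tau g^n\le c\}\setminus\{x\notin\Omega\,;\,Y^nx\in\Omega\}$, with $c$ small. The bi-Lipschitz property and \eqref{eq:det} follow from \eqref{eq:b}, and $|\{\tau g^n>c\}|\le C\tau^{4d}$. If $x\notin\Omega$ and $Y^nx\in\Omega$, the point $y\in\pa\Omega$ closest to $x$ satisfies $|x-y|\le C\tau$. We apply \eqref{eq:ball} with $z=Y^nx$ and use $b^n(y)\cdot\nu(y)\le0$ to get
$$|x-y|\le\tau b^n(x)\cdot\nu(y)+C\tau^2\le C\tau^2\ell(\tau).$$
This gives the bound on $|\R^d\setminus U_n|$.

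The last inequality of the lemma is trivial in $U_n\setminus\Omega$. It remains to prove it in $A=U_n\cap\Omega\cap\{p^n=0\}$. Consider
$$\Phi_y(z)=\frac{|z-y|^2}{2\tau}-\phi^n(z)+p^n(z),\qquad z\in\overline\Omega.$$
By \eqref{eq:EL}, $\psi^n/\tau\ge\phi^n-p^n$, with equality $\rho^n$-a.e. So \eqref{eq:kant} shows that $\rho^n$-a.e.\ $z$ minimizes $\Phi_{T^nz}$. On the other hand, if $x\in A$ and $y=Y^nx$, then \eqref{eq:taylor} gives
$$\Phi_y(z)-\Phi_y(x)\ge\Big(\frac1{2\tau}-Cg^n(x)\Big)|z-x|^2,$$
so $x$ is the only minimizer of $\Phi_y$. For every Borel set $A'\subset A$, we thus have $(T^n)^{-1}(Y^n(A'))\subset A'$ up to a $\rho^n$-null set, and therefore $\int_{Y^n(A')}\rho^{n-1}\le\int_{A'}\rho^n$. By the area formula, $\rho^{n-1}\circ Y^n\det DY^n\le\rho^n$ a.e.\ in $A$. We conclude with \eqref{eq:det}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:conv} (ii)]
Let $u(t)=X_0^t\#\rho_{in}$ and $\sigma=\min(1,u)$. By Theorem \ref{thm:patch}, $\sigma\le\rho$, with equality on $\{\rho<1\}$. By the renormalization theory of \cite{DL}, $\sigma$ is continuous in time with values in $L^1$, and
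$$\pa_t\sigma+b\cdot\na\sigma=\chi_{\{u<1\}}\,u\,(\rho-\phi)\le\sigma(\rho-\phi),$$
since $\rho=1$ where $u\ge1$. Hence the Lipschitz function $\sigma_r=\eta_r*\sigma$ satisfies $\pa_t\sigma_r+b\cdot\na\sigma_r\le\sigma(\rho-\phi)+\tilde c_r$, where $\tilde c_r\to0$ in $L^1(\R^d\times(0,T))$.

Fix $r\le1$. Set $t_n=n\tau\le T$ and $e^n=(\sigma_r(t_n)-\rho^n)_+$; these functions are supported in $N_1(\Omega)$. As $\tau\to0$, the differences $\phi^n-\phi(t)$ and $b^n-b(t)$ tend to $0$ uniformly in $x$, $n$ and $t\in[t_{n-1},t_n]$. Since $\na\sigma_r$ is uniformly continuous, it follows that
$$\sigma_r(t_n)-\sigma_r(t_{n-1})\circ Y^n=\int_{t_{n-1}}^{t_n}(\pa_t\sigma_r+b\cdot\na\sigma_r)\,dt+o(\tau),$$
uniformly in $x$ and $n$. Where $e^n>0$ we have $\rho^n<\sigma_r(t_n)\le1$, and so
\begin{align*}
\sigma(\rho-\phi)-\rho^n(\rho^n-\phi^n)&\le2(\rho-\rho^n)_++(\rho^n-\sigma)_++o(1)\\
&\le2e^n+2(1-\rho^n)\chi_{\{\rho=1\}}+3|\sigma_r(t_n)-\sigma|+o(1).
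\end{align*}
We combine these relations with Lemma \ref{lem:disc} and integrate over $U_n\cap\{e^n>0\}$. By \eqref{eq:det}, the integral of $e^{n-1}\circ Y^n$ over this set is at most $(1+C\tau)\|e^{n-1}\|_1+C\tau^2$. We obtain
$$(1-2\tau)\|e^n\|_1\le(1+C\tau)\|e^{n-1}\|_1+C\int_{t_{n-1}}^{t_n}\!\int\Big((1-\rho^\tau)\chi_{\{\rho=1\}}+|\sigma_r-\sigma|+|\tilde c_r|\Big)+o(\tau).$$
By weak convergence, the integral of $(1-\rho^\tau)\chi_{\{\rho=1\}}$ over $\Omega_T$ tends to $0$. We apply the discrete Gronwall lemma, and let $\tau\to0$ and then $r\to0$. Since $T$ is arbitrary, this shows that $\|(\sigma(t)-\rho^\tau(t))_+\|_1\to0$ locally uniformly in $t$.

Finally, let $\tau_k\to0$ and $s_k\to t$. Then
$$\tfrac12\|\rho(t)-\rho^{\tau_k}(s_k)\|_1=\|(\rho(t)-\rho^{\tau_k}(s_k))_+\|_1\le\|(\sigma(t)-\rho^{\tau_k}(s_k))_+\|_1+\int_{\{\rho(t)=1\}}(1-\rho^{\tau_k}(s_k)),$$
and both terms tend to $0$. As this holds for all such sequences, $\rho$ is continuous with values in $L^1$ and \eqref{eq:strong} holds.
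\end{proof}

\section{Nondegeneracy and porosity}\label{sec:por}
In this section and the next, $\rho_{in}=\chi_{E_{in}}$. We set $S(t)=\supp\rho(t)$ and $\Sigma(t)=S(t)\setminus\Omega_s(t)$. Then $\Sigma(0)\subset\pa E_{in}$, and $\Sigma(t)=\pa\Omega_s(t)$ for $t>0$ by Theorem \ref{thm:patch}. We fix $0\le t_0<t_1$ and keep the notations $h$, $\gamma_x$ and $w$.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
After decreasing $h_0$, there is $\eps_0>0$ such that the following holds. If $r\le1$, $h\ell(r)\le h_0$, $x\in S(t_1)$ and $\dist(\gamma_x(t_0),S(t_0))>r$, then $w(x,r)\ge\eps_0r^2$.
\end{lemma}

\begin{proof}
The set of points $x\in\R^d$ such that $\dist(\gamma_x(t_0),S(t_0))>r$ and $w(x,r)<\eps_0r^2$ is open. We show that at each such point the averages of $\rho(t_1)$ tend to $0$ along a sequence of radii. Then $\rho(t_1)=0$ a.e.\ in this open set, which therefore does not meet $S(t_1)$.

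We use a De Giorgi iteration. Let $\gamma=\gamma_x$, $q=1+\frac1{8d}$, $r_0=r/2$, $r_{j+1}=r_je^{-2q^j}$, and
$$\Theta_j=\sup_{t\in[t_0,t_1]}\fint_{B_{r_j}(\gamma(t))}\rho,\qquad A_j=r_j^{-2}\int_{t_0}^{t_1}\sup_{B_{r_j}(\gamma(t))}p\,dt .$$
We have $\ell(r_{j+1})\le\ell(r)+Cq^j$, so $2C_1h\ell(r_{j+1})\le q^j/2$ if $h_0$ is small. The radius
$$R(t)=\frac{r_j}2\exp\big(-2C_1\ell(r_{j+1})(t-t_0)\big)$$
then stays above $2r_{j+1}$ on $[t_0,t_1]$. Let $\zeta=\min\{1,(2-2|y-\gamma(t)|/R(t))_+\}$. In the annulus where $\na\zeta\ne0$, \eqref{eq:b} gives
$$\pa_t\zeta+b\cdot\na\zeta\le2C_1\ell(R)-2C_1\ell(r_{j+1})\le0.$$
Since $\rho\zeta=0$ at time $t_0$, \eqref{eq:weak} yields $\int\rho\zeta\,(t)\le\int_{t_0}^{t_1}\!\int|\na p||\na\zeta|$ for $t\in[t_0,t_1]$. We also have $\chi_{\{p>0\}}\le\rho$. The two bounds in \eqref{eq:loc} thus give
$$\Theta_{j+1}\le e^{Cq^j}\Theta_j\big(A_j+A_j^{1/2}\big),\qquad A_{j+1}\le e^{Cq^j}\big(\Theta_jA_j+h\,\Theta_j^{1/d}\big),$$
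with $C$ independent of $\eps_0$ and $h_0$. Hence $Z_j=\max(\Theta_j,A_j^{2d})$ satisfies
$$Z_{j+1}\le e^{C_2q^j}Z_j^{1+\frac1{4d}}\qquad\mbox{as long as }Z_j\le1.$$
The inequality $Z_j\le\exp(-8dC_2q^j)$ therefore passes from $j$ to $j+1$. It holds for $j=1$ if $\eps_0$ and $h_0$ are small, because $\Theta_0\le1$ and $A_0\le C(\eps_0+h_0)$ by \eqref{eq:loc}. So $\Theta_j\to0$.
\end{proof}

\begin{lemma}[Porosity]\label{lem:por}
There is $\delta>0$ such that the following holds. If $R\le1$, $h\ell(\delta R)\le h_0$, $x\in S(t_1)$ and $\dist(\gamma_x(t_0),S(t_0))>R$, then $B_{5R}(x)\cap\Omega_s(t_1)$ contains a ball of radius $\delta R$.
\end{lemma}

\begin{proof}
Let $r=\delta R$ with $\delta$ small, and suppose that there is no such ball. Then there is a set $Z$ of at most $C\delta^{-d}$ points, none of them in $\Omega_s(t_1)$, such that the balls $B_{2r}(z)$, $z\in Z$, cover $B_{4R}(x)$.

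For $z\in Z$, let $t_z$ be the first time in $[t_0,t_1]$ at which $\dist(\gamma_z(t),\Omega^c)\ge2r$. We discard $z$ if there is no such time. By \eqref{eq:jac} and \eqref{eq:two}, $\dist(\gamma_z(t),\Omega^c)\ge r>C_\Omega(12r)^2$ on $[t_z,t_1]$. Lemma \ref{lem:mean}, applied on this interval, gives
\begin{equation}\label{eq:tube}
\int_{t_z}^{t_1}\!\!\int_{B_{12r}(\gamma_z(t))}p\le Cr^{d+2}.
\end{equation}

Let $t\in[t_0,t_1]$ and $y\in\Omega\cap B_R(\gamma_x(t))$. Since $\Omega$ is smooth, there is $y'$ with $|y'-y|\le6r$ and $\dist(y',\Omega^c)\ge6r$. By \eqref{eq:two}, $X_t^{t_1}y'\in B_{4R}(x)$, and so $|y'-\gamma_z(t)|\le4r$ for some $z\in Z$. For this $z$ we have $t\ge t_z$ and $y\in B_{12r}(\gamma_z(t))$.

We can therefore sum \eqref{eq:tube} over $Z$ to get $w(x,R)\le C\delta^2R^2$. For small $\delta$, this contradicts Lemma \ref{lem:nondeg}.
\end{proof}

We now set $\Gamma(t)=\Sigma(t)$ if $\alpha>0$, and $\Gamma(t)=\Sigma(t)\cup\pa\Omega$ if $\alpha=0$. Let $\Gamma^-=X_{t_0}^{t_1}(\Gamma(t_0))$. The next proposition says that $\Gamma(t_1)$ is small away from $\Gamma^-$.

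\begin{proposition}\label{prop:cover}
There is $\kappa_*\in(0,1]$, equal to $1$ if $\alpha\beta=0$, such that for each $\vartheta\in(0,\kappa_*)$ there are an integer $k\ge2$ and $h_1,R_0>0$ with the following property. Let $Q$ be a closed cube of side $R\le R_0$ such that
$$h\ell(R)\le h_1,\qquad\dist(Q,\Gamma^-)\ge16dR.$$
Then at most $k^{d-\vartheta}$ of the $k^d$ closed subcubes of $Q$ of side $R/k$ meet $\Gamma(t_1)$.
\end{proposition}

\begin{proof}
We take $h_1\le h_0$. If $\alpha=0$, then $\pa\Omega\subset\Gamma^-$. So in all cases $Q\cap\Gamma(t_1)=Q\cap\Sigma(t_1)$. Let $x$ be a point of this set. By \eqref{eq:two}, the ball $B_{8dR}(\gamma_x(t_0))$ does not meet $\Sigma(t_0)$, so it lies either in $\Omega_s(t_0)$ or outside $S(t_0)$. In the first case, Lemma \ref{lem:incr} would give $x\in\Omega_s(t_1)$. Hence
\begin{equation}\label{eq:dry}
B_{8dR}(\gamma_x(t_0))\cap S(t_0)=\emptyset .
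\end{equation}

\emph{General boundary conditions.} If $\Sigma(t_1)$ has a point within $R/4$ of the center of $Q$, we apply Lemma \ref{lem:por} at that point with the radius $R/20$, which is allowed for small $h_1$. Whether or not there is such a point, $Q\setminus\Sigma(t_1)$ contains a ball of radius $\delta R/20$. For a fixed large $k$, this ball contains one of the subcubes. We define $\kappa_*$ by $k^{d-\kappa_*}=k^d-1$.

\smallskip
\emph{The case $\alpha\beta=0$.} We use Caffarelli's estimate for the obstacle problem \cite{Caf}: if $V\ge0$ solves $\Delta V=\chi_{\{V>0\}}$ in $B_{4d}$ and $0\in\pa\{V>0\}$, then $|N_s(\pa\{V>0\}\cap B_{2d})|\le C(d)s$ for $s\le1$. In particular, $\pa\{V>0\}\cap B_{2d}$ meets at most $C_dk^{d-1}$ cubes of any grid of mesh $1/k$.

We choose $k$ with $C_dk^{d-1}\le k^{d-\vartheta}$, and a small $R_0$. Suppose that no $h_1$ works. Then there are solutions, time intervals and cubes $Q_j$ which violate the conclusion, with $h_j\ell(R_j)\to0$. We omit the index $j$ on the solutions and the times. We pick $x_j\in Q_j\cap\Sigma(t_1)$, let $\gamma_j$ be its streamline, and define for $y\in B_{8d}$
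$$V_j(y)=R_j^{-2}\int_{t_0}^{t_1}p(\gamma_j(t)+R_jy,t)\,dt,\qquad f_j(y)=\rho(x_j+R_jy,t_1).$$
The equation $\pa_t\rho+\div(\rho b)=\Delta p$ holds in the moving ball $B_{8dR_j}(\gamma_j(t))$. Indeed, if $\alpha=0$, this ball stays in $\Omega$ by \eqref{eq:two}. If $\beta=0$, then $p(t)\in H^1_0(\Omega)$ and the equation holds in all of $\R^d$. Integrating in time and using \eqref{eq:dry}, we get
$$\Delta V_j=f_j+\div H_j\ \mbox{ in }B_{8d},\qquad H_j(y)=\frac1{R_j}\int_{t_0}^{t_1}\big(\rho\,(b-\gamma_j')\big)(\gamma_j(t)+R_jy,t)\,dt .$$
By \eqref{eq:b}, $|H_j|\le Ch_j\ell(R_j)\to0$. By Lemma \ref{lem:mean}, $V_j$ is bounded in $L^1(B_{8d})$. Interior elliptic estimates show that a subsequence of $V_j$ converges locally uniformly to some $V\ge0$, and that $\Delta V=f$, where $f\in[0,1]$ is the weak limit of $f_j$.

Let $y_j\to y\in B_{4d}$ and $x_j'=x_j+R_jy_j$. By \eqref{eq:b} and \eqref{eq:two},
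$$\gamma_{x_j'}(t)=\gamma_j(t)+R_jy+o(R_j)\qquad\mbox{uniformly on }[t_0,t_1].$$
Let $s>0$ be small. If $x_j'\notin\Omega_s(t_1)$ for infinitely many $j$, Lemma \ref{lem:mean} with $r=2sR_j$ gives $\fint_{B_s(y)}V\le Cs^2$, and so $V(y)=0$. If $x_j'\in S(t_1)$ for infinitely many $j$, Lemma \ref{lem:nondeg} with $r=sR_j/2$ gives $\fint_{B_s(y)}V\ge cs^2$, and so $y\in\overline{\{V>0\}}$.

The first fact shows that $f=1$ in $\{V>0\}\cap B_{4d}$. We also have $f=\Delta V=0$ a.e.\ in $\{V=0\}$, since $V\in W^{2,2}_{loc}$. Thus $V$ solves the obstacle problem in $B_{4d}$. The two facts together show that all limit points in $B_{4d}$ of the sets $(\Sigma(t_1)-x_j)/R_j$, including $0$, lie on $\pa\{V>0\}$. Along a subsequence, the cubes $(Q_j-x_j)/R_j$ converge to a unit cube in $B_{2d}$. More than $k^{d-\vartheta}$ of its subcubes meet $\pa\{V>0\}$, a contradiction.
\end{proof}

\section{Size of the free boundary: Proof of Theorem \ref{thm:fb}}
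At the scale $r$, Proposition \ref{prop:cover} covers only a time interval of length about $1/\ell(r)$. It must therefore be used about $\ell(r)$ times, and we need the loss at each step to be proportional to the exponent $\kappa$. This is achieved with the functional
$$\mathcal I(t)=\int_D\min\Big\{1,\frac r{\dist(x,\Gamma(t))}\Big\}^\kappa dx\ \ge\ |N_r(\Gamma(t))| .$$
Here $r\le1$, and $D$ is a fixed cube with integer vertices which contains $N_1(\Omega)$ and the support of $b$. It is preserved by the flow.

\begin{lemma}\label{lem:I}
Let $\bar\kappa<\kappa_*$. There is $C=C(\bar\kappa)$ such that, for all $0<\kappa\le\bar\kappa$, $r\le1$ and $0\le t_0<t_1=t_0+h$,
$$\mathcal I(t_1)\le Ce^{Ch(1+\kappa\ell(r))}\,\mathcal I(t_0).$$
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:cover} with some $\vartheta\in(\bar\kappa,\kappa_*)$. It suffices to show that
\begin{equation}\label{eq:step}
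\mathcal I(t_1)\le e^{C\kappa+C_1h}\,\mathcal I(t_0)\qquad\mbox{when }h\ell(r)\le h_1,
\end{equation}
since a general interval splits into at most $1+h\ell(r)/h_1$ such intervals. Let $d_1$ and $d_-$ be the distance functions to $\Gamma(t_1)$ and $\Gamma^-$, and set $\Lambda=\max(d_-,r)/\max(d_1,r)$.

The set $D\setminus\Gamma^-$ is tiled by the maximal dyadic cubes $Q\subset D$ of side $R\le R_0$ such that $\dist(Q,\Gamma^-)\ge16dR$. On such a cube, $R\le d_-\le CR$. We claim that
\begin{equation}\label{eq:dist}
|Q\cap\{d_1\le s\}|\le C(s/R)^\vartheta|Q|\qquad\forall s\ge r.
\end{equation}
We may assume that $k^{-j}R\le s<k^{1-j}R$ for some $j\ge1$. Applying Proposition \ref{prop:cover} to $j$ generations of subcubes, we cover $Q\cap\Gamma(t_1)$ by at most $k^{j(d-\vartheta)}$ cubes of side $k^{-j}R$. A point of $Q\cap\{d_1\le s\}$ lies within $s$ of one of these cubes or of $\pa Q$. Since $\vartheta<1$, this gives \eqref{eq:dist}.

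Let $\lambda>1$. If $\Lambda>\lambda$ at a point of $Q$, then $\max(d_1,r)\le CR/\lambda$ there. So \eqref{eq:dist} gives $|Q\cap\{\Lambda>\lambda\}|\le C\lambda^{-\vartheta}|Q|$, and
$$\fint_Q\Lambda^\kappa\le1+C\kappa\int_1^\infty\lambda^{\kappa-\vartheta-1}d\lambda\le e^{C\kappa}.$$
The function $\max(d_-,r)$ varies by a bounded factor on $Q$, and $\Lambda\le1$ on $\Gamma^-$. Summing over the cubes, we find
$$\mathcal I(t_1)=\int_D\frac{r^\kappa\Lambda^\kappa}{\max(d_-,r)^\kappa}\le e^{C\kappa}\int_D\frac{r^\kappa}{\max(d_-,r)^\kappa}.$$
By \eqref{eq:jac} and \eqref{eq:two}, the last integral is at most $2^\kappa e^{C_1h}\mathcal I(t_0)$. This proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
(i) Fix $r\le1$ and take $t_0=0$, $t_1=t$. For small $t$ we have $t\ell(r)\le h_0$ and $w(\cdot,r)\le t<\eps_0r^2$. Lemmas \ref{lem:incr} and \ref{lem:nondeg} then give
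$$X_0^t(S(0))\subset S(t)\subset X_0^t\big(N_r(S(0))\big).$$
Hence $|S(t)|\to|S(0)|$ as $t\to0$. Since $|\Omega_s(t)|=1$, this means that
\begin{equation}\label{eq:lim}
\lim_{t\to0}|\pa\Omega_s(t)|=|S(0)|-1 .
\end{equation}
The right hand side vanishes exactly when $E_{in}$ is closed up to a null set. The condition is thus necessary.

Conversely, assume that the condition holds. Fix $\lambda>0$, take $\kappa=\lambda/\ell(r)$ in Lemma \ref{lem:I}, and let $r\to0$. The integrand of $\mathcal I(t_0)$ tends to $1$ on $\Gamma(t_0)$ and to $e^{-\lambda}$ elsewhere, so
$$|\Gamma(t_1)|\le Ce^{Ch(1+\lambda)}\big(|\Gamma(t_0)|+e^{-\lambda}|D|\big).$$
Suppose that $t_1\le1/(2C)$. We let $t_0\to0$, using \eqref{eq:lim}, and then $\lambda\to\infty$. This gives $|\Gamma(t_1)|=0$. The same inequality extends this to all times, in steps of length $1/(2C)$.

\smallskip
(ii) Assume that $|N_s(\Gamma(t_0))|\le M's^{\kappa'}$ for all $s\le1$, with $\kappa'\le\kappa$ and $M'\ge1$. By \eqref{eq:hyp}, this holds for $t_0=0$ with $\kappa'=\kappa$ and $M'=CM$. For the functional with exponent $\kappa'$ we have
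$$\mathcal I(t_0)\le r^{\kappa'}\Big(|D|+\kappa'\int_r^1|N_s(\Gamma(t_0))|\,\frac{ds}{s^{1+\kappa'}}\Big)\le CM'r^{\kappa'}\big(1+\kappa'\ell(r)\big).$$
For $h\le1$ we have $1+\kappa'\ell(r)\le h^{-1}e^{h\kappa'\ell(r)}$, and $e^{\ell(r)}\le4/r$. Lemma \ref{lem:I} with $\bar\kappa=\kappa$ thus gives
$$|N_r(\Gamma(t_0+h))|\le Ch^{-1}M'\,r^{\kappa'(1-C_3h)}\qquad\forall r\le1 .$$
If $C_3h\le1/2$, then $1-C_3h\ge e^{-2C_3h}$. We divide $[0,t]$ into equal intervals satisfying this condition and iterate. This gives \eqref{eq:mink} with $C_\kappa=2C_3$.
\end{proof}

\section{A stationary cross: Proof of Proposition \ref{prop:ex}}
The example is built on a stationary patch whose potential is not $C^{1,1}$. It is an analogue of the Bahouri--Chemin solution of the Euler equations \cite{BC} and of the cross-shaped singularity in \cite{AW}.

\smallskip
\emph{Step 1: the stationary solution.} Let $\Omega$ be centered at $0$, and let $E_*=\{x\in\Omega\,;\,|x_2|<|x_1|\}$, so that $|E_*|=1$. Write the potential of $\chi_{E_*}$ as $\frac12+u$. Then
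$$u-\Delta u=\tfrac12\,\mathrm{sign}(x_1^2-x_2^2)\ \mbox{ in }\Omega,\qquad\na u\cdot\nu=0\ \mbox{ on }\pa\Omega.$$
The function $u$ is even in each variable, and odd across the hyperplanes $\{x_1=\pm x_2\}$. By the maximum principle, $u\ge0$ in $E_*$. So $p_*=u\chi_{E_*}$ belongs to $H^1_{\chi_{E_*}}$ and the flux vanishes: $(\chi_{E_*},p_*)$ is a stationary solution.

Let $(\varrho,\theta)$ be the polar coordinates of $(x_1,x_2)$. The function $\frac12\mathrm{sign}(\cos2\theta)-\frac2\pi\cos2\theta$ is orthogonal to $\cos2\theta$ and $\sin2\theta$. It therefore equals $-(H''+4H)$ for some periodic $H\in W^{2,\infty}$. The difference between $u$ and $\frac1{2\pi}(x_1^2-x_2^2)\log(1/\varrho)+\varrho^2H(\theta)$ has a Lipschitz Laplacian, so it is $C^2$ in $\Omega$. Near the origin we thus have
\begin{equation}\label{eq:hess}
D^2u=\frac1\pi\log\frac1\varrho\ \mathrm{diag}(1,-1,0,\dots,0)+O(1).
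\end{equation}

\smallskip
\emph{Step 2: its flow.} Let $X$ be the flow of $\na u$ at time $t\le1$, and let $z=Re_2$ with $R$ small. By symmetry, the streamline starting at $z$ has the form $a\,e_2$, and $a'=-(\frac1\pi\log\frac1a+O(1))\,a$. Hence $R^2\le a\le R$ up to time $1$. By symmetry and \eqref{eq:hess},
$$DX(z)=\mathrm{diag}(\lambda_1,\dots,\lambda_d),\qquad\lambda_1\cdots\lambda_d\ge c,\qquad R\le\lambda_2\le R^{t/4}.$$
The ball $B_{R^2/2}(ae_2)$ does not meet $\overline{E_*}$. In $B_{R^2/4}(ae_2)$, interior estimates give $|D^3u|\le CR^{-6}$, and \eqref{eq:hess} gives $\|D^2u\|\le\log(1/R)$. By Gronwall's lemma, $\|DX\|$ and $\|(DX)^{-1}\|$ are at most $R^{-1}$, and $|D^2X|\le CR^{-9}$, in $B_{R^3/4}(z)$. On the cube $Q=z+[0,L]^d$ with $L=R^{11}$, it follows that
$$|X(y)-X(y')|\ge\tfrac12|DX(z)(y-y')|,\qquad X(y)\notin\overline{E_*}.$$

Set $r=\lambda_2L^{d/\kappa}$ and $Z=Q\cap\big(z+r\,DX(z)^{-1}\mathbb Z^d\big)$. Then $\#Z\ge cL^dr^{-d}$, and the points of $X(Z)$ are $r/2$-separated. On the other hand, $Z$ lies in parallel hyperplanes which are $L^{d/\kappa}$ apart. So for $s\le L$,
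$$|N_s(Z)|\le CL^d\min\{1,sL^{-d/\kappa}\}\le Cs^\kappa .$$
For $L\le s\le2$ we have $|N_s(Z)|\le Cs^d\le Cs^\kappa$ as well.

\smallskip
\emph{Step 3: the patch.} Let $E_\eps$ be obtained from $E_*$ by adding the balls $B_\eps(y)$, $y\in Z$, and removing an interior ball with the same total volume. For small $\eps$, the set $E_\eps$ satisfies \eqref{eq:hyp} with $M=M(d)$. Indeed, the $s$-neighborhood of the added spheres has measure at most $|N_{2s}(Z)|$ if $s\ge\eps$, and at most $C\,\#Z\,\eps^{d-1}s\le s$ if $s\le\eps$.

Let $\eps\to0$ with $R$ fixed. By \eqref{eq:stab}, the solution $\rho_\eps$ with initial datum $\chi_{E_\eps}$ converges weakly to $\chi_{E_*}$, uniformly on $[0,1]$. Its drift and its flow $X_\eps$ therefore converge uniformly. For $y\in Z$, Lemma \ref{lem:incr} gives $X_\eps(y)\in\Omega_s(t)$, while $\rho_\eps(t)\to0$ weakly near $X(y)$. So for small $\eps$, the free boundary of $\rho_\eps(t)$ meets each of the disjoint balls $B_{r/4}(X(y))$, and
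$$|N_r(\pa\Omega_s(t))|\ge cL^d=c\,(r/\lambda_2)^\kappa .$$
Finally $r\ge R^{12d/\kappa}$, so that $\lambda_2\le r^{\kappa t/(48d)}$. The proposition follows by taking $R$ small.\qed

\end{document}
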